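\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Schauder estimates in optimal domains]{Schauder estimates in domains of optimal regularity for higher-order parabolic systems with time irregular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for parabolic systems of order $2m$ whose coefficients are only measurable in time. For divergence type systems we prove the $C^{m+a}$ Schauder estimate and solvability in $C^{1+a}$ domains, which may vary in time, and we show that no other Lipschitz domain has this property. We also treat the endpoint case of Dini flat domains and coefficients of Dini mean oscillation in the spatial variables. For non-divergence type systems with such coefficients we obtain solvability in $W^{1,2m}_\infty$ in $C^{m+1,\mathrm{Dini}}$ cylinders.
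\end{abstract}

\maketitle

\section{Introduction}
This paper determines how much boundary regularity is needed for the Schauder estimates for higher-order parabolic systems.

Schauder estimates with coefficients that are only measurable in time were obtained up to the boundary by Lieberman \cite{L92,L96} for second-order scalar equations. Schlag \cite{Sc96} treated second-order systems, under stronger assumptions in time, by the method of Campanato \cite{Ca66}. Higher-order systems were considered by Boccia \cite{Bo13} in the whole space and by Dong and Zhang \cite{DZ} in domains. The main theorem of \cite{DZ} gives a $C^{m+a}$ solution of a divergence type system of order $2m$ in a cylinder with $C^{m,a}$ base, for smooth boundary data.

Later work weakened the hypotheses in several directions. For $m=1$, Dong, Escauriaza, and Kim \cite{DEK}, following \cite{DK17}, proved that $Du$ is continuous up to the boundary of a $C^{1,\mathrm{Dini}}$ cylinder if the coefficients have Dini mean oscillation in $x$. Dong, Li, and Xu \cite{DLX} obtained interior estimates for higher-order systems with piecewise regular coefficients; across $C^{1,a}$ interfaces their H\"older exponent is at most $a/(1+a)$. In Reifenberg flat domains one has $L_p$ estimates of $D^mu$ \cite{DK11b} and H\"older estimates of $D^{m-1}u$ \cite{LM}, but $D^mu$ may be unbounded. For elliptic problems in Sobolev spaces, Maz'ya and Shaposhnikova \cite[Chap.~14]{MS} showed that the Dirichlet condition requires less smoothness of the boundary than general boundary conditions do. Kozlov and Maz'ya \cite{KM} found the asymptotics of solutions of higher-order elliptic equations at a boundary point with small Lipschitz constant.

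To describe our results, set
\[
\cL u=\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u),\qquad
Lu=\sum_{|\alpha|,|\beta|\le m}A^{\alpha\beta}D^\alpha D^\beta u,
\]
where $u$ takes values in $\bR^n$ and the $A^{\alpha\beta}(t,x)$ are real $n\times n$ matrices satisfying the Legendre--Hadamard condition. Our main concern is the system
\begin{equation}\label{div}
u_t+(-1)^m\cL u=\sum_{|\alpha|\le m}D^\alpha f_\alpha .
\end{equation}
We prove that \cite[Theorem 2.1]{DZ} holds with $C^{1,a}$ in place of $C^{m,a}$, whatever the order of the system. The domain may vary in time, and the boundary data need only be as smooth as the solution. Conversely, a Lipschitz domain in which the theorem holds is of class $C^{1,a}$. We then reach the endpoint $a=0$, where the hypotheses become Dini conditions. For $m=1$ and bounded lower-order coefficients, this enlarges the class of domains in \cite[Theorem 1.1]{DEK}.

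For non-divergence type systems, the boundary estimate of \cite{DZ} omits the normal derivative of order $2m$ and has $\|D^{2m}u\|_{L_\infty}$ on its right-hand side. Likewise, \cite[Theorem 1.2]{DEK} gives only interior control of $D^2u$ when there is no regularity in time. We bound all derivatives of order $2m$ up to the boundary and obtain solvability.

We now outline the proofs. A flattening map of class $C^{1,a}$ cannot be differentiated $m$ times, so we do not flatten. At each scale we cut the solution off in a thin strip containing the boundary, as Dong and Kim \cite{DK11b} did in the $L_p$ theory, and compare it with a solution in a half space. If the strip has relative width $\delta$, the energy method gives an error of order $\delta^{1/2}$, which would lose half of the H\"older exponent. We measure the error in $L_1$ by duality and obtain the order $\delta$. The iteration and the absorption of $\|D^mu\|_{L_\infty}$ follow \cite{DK17,DEK}. Since we approximate $u$ rather than $D^mu$, no weak type estimate is needed. The same comparison yields a solution with $D^mu\ne0$ at a given boundary point. This replaces the Hopf lemma and gives the converse. In the non-divergence case we also use that, in one space dimension, homogeneous solutions have no term of order $2m$ in their boundary expansion.

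The rest of the paper is arranged as follows. Section 2 contains the notation and the theorems, and Section 3 the auxiliary lemmas. We derive the a priori estimate for \eqref{div} in Section 4, solvability in Section 5, and the converse in Section 6. Non-divergence type systems are treated in Section 7.

\section{Main results}
We begin with notation. Points of $\bR^{d+1}$ are written $X=(t,x)$, $Y=(s,y)$, with $x=(x',x_d)$. The symbol $D$ refers to derivatives in $x$. Put $N=d+2m$ and
\[
|X-Y|=\max\{|t-s|^{1/2m},|x-y|\}.
\]
All distances refer to this metric, and $\cB_r(X)$ is its open ball. Let
\[
Q_r(X)=(t-r^{2m},t)\times B_r(x),\qquad Q_r=Q_r(0),\qquad Q_r^+=Q_r\cap\{x_d>0\}.
\]
Throughout, $\cD$ is an open subset of $\bR\times B_{R_0}$ for some $R_0$, $T\in(0,\infty)$, and
\[
\cD_T=\cD\cap\{0<t<T\},\qquad \rho(X)=\dist(X,\bR^{d+1}\setminus\cD).
\]
The coefficients are measurable on $\cD$, $|A^{\alpha\beta}|\le K$, and for some $\lambda>0$,
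\begin{equation}\label{LH}
\sum_{|\alpha|=|\beta|=m}\eta^{\alpha+\beta}A^{\alpha\beta}\xi\cdot\xi\ge\lambda|\xi|^2|\eta|^{2m},\qquad \xi\in\bR^n,\ \eta\in\bR^d .
\end{equation}
Constants $C$ may always depend on $d,m,n,\lambda,K$.

Let $T_Xu$ be the Taylor polynomial of $u(t,\cdot)$ at $x$ of degree $m$. For an open set $E$ and a modulus of continuity $\mu$, the space $C^m_\mu(E)$ consists of the functions with continuous derivatives $D^\beta u$, $|\beta|\le m$, and finite norm
\[
\sum_{|\beta|\le m}\Big(\sup_E|D^\beta u|+\sup_{\substack{X,Y\in E\\0<|X-Y|\le1}}\frac{|D^\beta u(Y)-D^\beta T_Xu(y)|}{|X-Y|^{m-|\beta|}\mu(|X-Y|)}\Big).
\]
These derivatives extend continuously to $\overline E$. For $\mu(r)=r^a$, $0<a<1$, we write $C^{m+a}(E)$. On a Lipschitz cylinder this is the usual space $C^{\frac{m+a}{2m},m+a}$. As in \cite{DZ}, $[f]_a^*$ is the supremum over $t$ of the $C^a$ seminorm of $f(t,\cdot)$.

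A \emph{Dini modulus} is a measurable function $\omega$ on $(0,1]$ such that
\[
\omega(r)\ge r,\qquad \omega(s)\le c_0\,\omega(r)\ \text{ for }\tfrac12\le \tfrac sr\le2,\qquad I(r):=\int_0^r\frac{\omega(s)}s\,ds<\infty .
\]
In particular $\omega(r)\le 2c_0I(r)\to0$ as $r\to0$. We call $\cD$ \emph{$\omega$-flat} if for each $X\in\partial\cD$ and $r\le1$ there is a unit vector $\nu=\nu_{X,r}\in\bR^d$ with
\begin{equation}\label{flat}
\cB_r(X)\cap\{\nu\cdot(y-x)>r\omega(r)\}\subset\cB_r(X)\cap\cD\subset\{\nu\cdot(y-x)>-r\omega(r)\}.
\end{equation}
We write $\cD\in C^{1+a}$ if this holds with $\omega(r)=Hr^a$ for some $H\ge 1$. This is the case if $\cD$ is, uniformly locally and after rotations in $x$, of the form $\{x_d>\Gamma(t,x')\}$ with
\begin{equation}\label{graph}
|\Gamma(s,y')-\Gamma(t,x')-D\Gamma(t,x')\cdot(y'-x')|\le C\big(|t-s|^{1/2m}+|x'-y'|\big)^{1+a}.
\end{equation}
In particular, $\bR\times\Omega\in C^{1+a}$ for every bounded $C^{1,a}$ domain $\Omega$.

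Our first theorem concerns the problem
\begin{equation}\label{BVP}
\left\{\begin{aligned}
&u\ \text{satisfies \eqref{div} in the sense of distributions in }\cD_T,\\
&D^\beta u=D^\beta g\quad\text{on }\partial\cD\cap\{0<t<T\},\quad|\beta|<m,\\
&u=g\quad\text{on }\cD\cap\{t=0\}.
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{thm1}
Let $a\in(0,1)$, $\cD\in C^{1+a}$, and
\begin{equation}\label{holder}
[A^{\alpha\beta}]_a^*\le K\quad\text{whenever }\max(|\alpha|,|\beta|)=m.
\end{equation}
Let $g\in C^{m+a}(\bR^{d+1})$. Let $f_\alpha$ be measurable on $\cD_T$, bounded if $|\alpha|=m$, with
\[
F:=\sum_{|\alpha|=m}[f_\alpha]_a^*+\sum_{|\alpha|<m}\|\rho^{m-|\alpha|-a}f_\alpha\|_{L_\infty}<\infty .
\]
Then \eqref{BVP} has a unique solution $u\in C^{m+a}(\cD_T)$, and
\[
\|u\|_{C^{m+a}(\cD_T)}\le C\big(F+\|g\|_{C^{m+a}(\bR^{d+1})}\big),\qquad C=C(d,m,n,\lambda,K,a,H,T).
\]
\end{theorem}

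The condition on the domain is necessary, in time as well as in space. Call $\cL$ \emph{$a$-regular} in $\cD_T$ if \eqref{BVP} has a solution in $C^{m+a}(\cD_T)$ whenever $g=0$, $f_0$ is bounded, and $f_\alpha=0$ for $\alpha\neq0$.

\begin{theorem}\label{thm2}
Let $a\in(0,1)$ and $X_0\in\partial\cD$ with $0<t_0<T$. Suppose that $\cD=\{x_d>\Gamma(t,x')\}$ near $X_0$, where $\Gamma$ is Lipschitz in the parabolic metric. Then \eqref{graph} holds near $X_0$ in each of the following cases.

(i) The Lipschitz constant is at most a number $\delta_0(d,m,n,\lambda,K,a)>0$, and some operator satisfying \eqref{LH} and \eqref{holder} is $a$-regular.

(ii) The scalar operator $(\sum b_{ij}D_iD_j)^m$ is $a$-regular for every constant positive definite matrix $(b_{ij})$.
\end{theorem}

Thus, \emph{for a bounded Lipschitz domain $\Omega$, the conclusion of Theorem \ref{thm1} holds in $(0,T)\times\Omega$ for all admissible operators of order $2m$ if and only if $\Omega$ is of class $C^{1,a}$}. Among $C^1$ domains the same equivalence holds for each single operator. The smallness in (i) cannot be removed, since odd reflection shows that the Laplacian is $a$-regular in a cube.

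Theorem \ref{thm1} will be deduced from an endpoint result. Let
\[
\osc(f;X,r)=\inf_{c}\ r^{-N}\int_{\cB_r(X)\cap\cD}|f(s,y)-c(s)|\,dy\,ds,
\]
where $c$ ranges over integrable functions of time. We assume that for all $X\in\overline\cD$ and $r\le1$,
\begin{align}
&\osc(A^{\alpha\beta};X,r)\le\omega(r)&&\text{if }\max(|\alpha|,|\beta|)=m,\label{HA}\\
&\osc(f_\alpha;X,r)\le F\omega(r)&&\text{if }|\alpha|=m,\label{Hf}\\
&r^{-N}\int_{\cB_r(X)\cap\cD}\min(r,\rho)^{m-|\alpha|}|f_\alpha|\le F\omega(r)&&\text{if }|\alpha|<m.\label{Hlow}
\end{align}
By a \emph{solution with zero data} we mean a function $u$ on $(-\infty,T)\times\bR^d$ which vanishes outside $\cD_T$, has $D^ku\in L_1((-\infty,T)\times\bR^d)$ for $k\le m$, and satisfies \eqref{div} in the sense of distributions in $\cD\cap\{t<T\}$.

\begin{theorem}\label{thm3}
Let $\omega$ be a Dini modulus, $\cD$ be $\omega$-flat, and $f_\alpha\in L_{1,\mathrm{loc}}(\cD)$ vanish for $t<0$. Assume \eqref{HA}--\eqref{Hlow}. Then \eqref{div} has a unique solution with zero data. For every $\gamma\in(0,1)$ it satisfies
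\begin{equation}\label{main}
\|u\|_{C^m_{\omega^*}(\cD\cap\{t<T\})}\le CF,\qquad
\omega^*(r):=\int_0^r\frac{\omega(s)}s\,ds+r^\gamma\int_r^1\frac{\omega(s)}{s^{1+\gamma}}\,ds,
\end{equation}
where $C=C(d,m,n,\lambda,K,\omega,\gamma,T)$.
\end{theorem}

The Dini condition on the domain cannot be dropped for any $m$; see Remark \ref{rem}.

For the last theorem, we say that a bounded domain $\Omega$ is of class $C^{m+1,\omega}$ if $\Omega=\{\sigma>0\}$, where $\sigma\in C^{m+1}(\bR^d)$ has bounded derivatives, $D\sigma\ne0$ on $\partial\Omega$, and $|D^{m+1}\sigma(x)-D^{m+1}\sigma(y)|\le\omega(r)$ for $|x-y|\le r\le1$.

\begin{theorem}\label{thm4}
Let $\omega$ be a Dini modulus, $\Omega\in C^{m+1,\omega}$, and $\cD=\bR\times\Omega$. Suppose that all the coefficients satisfy the inequality in \eqref{HA}, that $f$ satisfies the inequality in \eqref{Hf}, and that $|f|\le F$. Then the system
\[
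u_t+(-1)^mLu=f\quad\text{in }\cD_T,
\]
with zero initial and Dirichlet data, has a unique solution in $W^{1,2m}_\infty(\cD_T)$, and
\begin{equation}\label{nd}
\|u_t\|_{L_\infty(\cD_T)}+\sum_{k\le2m}\|D^ku\|_{L_\infty(\cD_T)}\le CF,
\end{equation}
where $C=C(d,m,n,\lambda,K,\omega,\Omega,T)$.
\end{theorem}

Boundedness cannot be improved to continuity here, even for the heat equation; see the discussion after \cite[Theorem 2.2]{DZ}. The condition on $\Omega$ cannot be relaxed to $C^{m,b}$ with $b<1$; see Remark \ref{rem2}.

\section{Technical preparation}
Given a Dini modulus $\omega$, fix $r_*$ such that $\omega\le1/64$ on $(0,r_*]$. Then $r_*\le1/64$.

\begin{lemma}\label{geom}
Let $\cD$ be $\omega$-flat and $r\le r_*$.

(i) Let $X\in\partial\cD$, $|s-t|<r^{2m}$, and $p\in[1,\infty]$. If $u(s,\cdot)\in W^m_p(B_r(x))$ vanishes outside $\cD$, then for $k\le m$,
\[
\|D^ku(s,\cdot)\|_{L_p(B_r(x))}\le Cr^{m-k}\|D^mu(s,\cdot)\|_{L_p(B_r(x))}.
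\]

(ii) If $X\in\overline\cD$, then $Q_r(X)\cap\cD$ contains a cylinder of radius $r/8$.

(iii) If $X\in\overline\cD$ and $4\rho(X)\le r_*$, there is $\hat X=(t,\hat x)\in\partial\cD$ with $|x-\hat x|\le2\rho(X)$.

(iv) If $X\in\partial\cD$ and $\theta\in(0,1)$, then $|\nu_{X,r}-\nu_{X,\theta r}|\le C(\theta,c_0)\omega(r)$.
\end{lemma}

\begin{proof}
For $X\in\partial\cD$, each time slice of $\cB_r(X)$ has $B_{r/4}(x+r\nu/2)$ inside $\cD$ and $B_{r/4}(x-r\nu/2)$ outside. So (i) is the Poincar\'e inequality.

For (ii) and (iii), let $Z\in\partial\cD$ satisfy $|X-Z|=\rho(X)$. Assertion (ii) is trivial if $\rho(X)\ge r/8$. Otherwise apply the first observation to $\cB_{r/2}(Z)$. For (iii), assume $\rho(X)>0$ and take $\nu=\nu_{Z,4\rho(X)}$. By \eqref{flat}, the point $(t,x-2\rho(X)\nu)$ is outside $\cD$, so the segment joining it to $X$ meets $\partial\cD$.

For (iv), call the two vectors $\nu\neq\nu'$ and apply \eqref{flat} at both scales to the point $(t,x+\frac{\theta r}2\frac{\nu-\nu'}{|\nu-\nu'|})$. This gives $\theta|\nu-\nu'|/4\le\max\{\omega(r),\theta\omega(\theta r)\}$.
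\end{proof}

We will use the following iteration. Suppose that $0<\theta\le1/2$, $s\le1/2$, and $\Theta(\theta r)\le\theta^\gamma\Theta(r)+B\omega(r)$ for $r\le s$. Applying this at the radii $\theta^{-j}r\le s$, we get
\begin{equation}\label{iter}
\Theta(r)\le C\Big(\frac rs\Big)^\gamma\sup_{(\theta s,s]}\Theta+CB\,r^\gamma\int_r^{2s}\frac{\omega(\varrho)}{\varrho^{1+\gamma}}\,d\varrho,\qquad r\le s,
\end{equation}
with $C=C(\theta,\gamma,c_0)$.

Next consider an operator with coefficients depending only on time,
\[
\cP v=v_t+(-1)^m\sum_{|\alpha|=|\beta|=m}\bar A^{\alpha\beta}(t)D^\alpha D^\beta v,
\]
where $|\bar A^{\alpha\beta}|\le K$ and \eqref{LH} holds. A \emph{solution in $Q_s^+$} means a weak solution with $D^kv\in L_2(Q_s^+)$ for $k\le m$ and $D^kv=0$ on $\{x_d=0\}$ for $k<m$. Let $\Pi_k$ be the space of $\bR^n$-valued polynomials in $x$ of degree at most $k$, and let $\Pi_k^+$ consist of those divisible by $x_d^m$. Fix a smooth domain $O$ with $B_{1/2}^+\subset O\subset B_{2/3}^+$ and put $\cC=(-4^{-m},0)\times O$. By the \emph{interior case} of a statement we mean the one obtained by deleting the superscripts $+$ and the conditions on $\{x_d=0\}$, with $O=B_{1/2}$.

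The next lemma collects known facts.

\begin{lemma}\label{model}
Let $h$ be bounded and $p\in[2,\infty)$. The following statements hold, and so do their interior cases.

(i) The system $\cP w=h$ in $\cC$ with zero initial and Dirichlet data has a solution with $\|w\|_{W^{1,2m}_p(\cC)}\le C(p)\|h\|_{L_\infty}$. In particular, $|D^kw|\le C\|h\|_{L_\infty}$ for $k\le m$. The same is true for the backward adjoint problem.

(ii) Let $r<s\le1/2$, let $v$ be a solution of $\cP v=h$ in $Q_s^+$, and put $J=\|v\|_{L_1(Q_s^+)}+\|h\|_{L_\infty}$. Then $\|v\|_{W^{1,2m}_p(Q_r^+)}\le CJ$. For $k\le2m-1$ and $\gamma\in(0,1)$, there is $P\in\Pi_k^+$ with coefficients bounded by $CJ$ such that
\[
|D^kv|\le CJ,\qquad |v(X)-P(x)|\le CJ|X|^{k+\gamma}\quad\text{in }Q_r^+ .
\]
Here $C$ depends also on $r,s,p,\gamma$.

(iii) If $h=0$ in (ii), then $v$ is a limit in $L_2(Q_r^+)$ of smooth solutions of the systems obtained by mollifying $\bar A^{\alpha\beta}$.
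\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem 2.11 and Remark 2.4]{DK11a}, together with the embedding of $W_p^{1,2m}$ in $C^{b/2m,b}$, $b=2m-N/p$, for $p>N$.

For (iii), take a cutoff function $\zeta$ equal to $1$ on a cylinder slightly larger than $Q_r$ and vanishing near the parabolic boundary of $Q_s$. Solve the mollified systems in $\cC$ with right-hand side $\cP(\zeta v)\in L_2(H^{-m})$ and zero data. By the energy inequality the solutions converge to $\zeta v$. By the classical theory they are smooth in $\overline{Q_r^+}$.

In (ii) we may assume $h=0$, by (i). For smooth solutions, the $W^{1,2m}_p$ estimate with $\|v\|_{L_2}$ on the right is the localized form of the estimates of \cite{DK11a}; see the proof of \cite[Lemma 4.4]{DZ}. By (iii) it holds for all solutions. Embedding and scaling give $\sup_{Q_r^+}|v|\le C(s-r)^{-N/2}\|v\|_{L_2(Q_s^+)}$. The usual iteration based on $\|v\|_{L_2}^2\le\|v\|_{L_1}\|v\|_{L_\infty}$ then replaces $L_2$ by $L_1$. Finally, use the embedding and let $P$ be the Taylor polynomial of $v(0,\cdot)$ at $0$.
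\end{proof}

All four theorems rest on the following comparison. For $p=\infty$ its error is linear in $\delta$.

\begin{lemma}\label{comp}
Let $0<\delta\le1/64$, $p\in\{2,\infty\}$, and let $U\subset Q_1$ be open with
\[
Q_1\cap\{x_d>\delta\}\subset U\subset\{x_d>-\delta\}.
\]
Suppose that $D^ku\in L_\infty(Q_1)$ for $k\le m$, $u=0$ in $Q_1\setminus U$, and
\[
\cP u=h(t)+\sum_{|\alpha|\le m}D^\alpha G_\alpha\quad\text{in }U,
\]
with $h$ and $G_\alpha$ bounded. Then there is a solution $v$ of $\cP v=h$ in $Q_{1/2}^+$ which, extended by zero, satisfies $\|u-v\|_{L_1(Q_{1/2})}\le CE$, where
\[
E=\delta^{1-1/p}\|D^mu\|_{L_p(Q_1)}+\delta\|h\|_{L_\infty}+\sum_{|\alpha|\le m}\int_{Q_{3/4}\cap\{x_d>\delta\}}(x_d-\delta)^{m-|\alpha|}|G_\alpha| .
\]
In the interior case $U=Q_1$, the same holds with $E=\sum_\alpha\|G_\alpha\|_{L_1(Q_{3/4})}$.
\end{lemma}

\begin{proof}
Put $\hat u(t,x)=u(t,x+\delta e_d)$ and define $\hat G_\alpha$ in the same way. The shifted system holds in $\cC$, and $\hat u=0$ for $x_d\le-2\delta$. Let
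\[
\Sigma=\{-4^{-m}<t<0,\ |x'|<2/3,\ |x_d|<2\delta\}.
\]
Integration in $x_d$ and H\"older's inequality give
\begin{equation}\label{strip}
\|D^k\hat u\|_{L_1(\Sigma)}\le C\delta^{m-k}\|D^m\hat u\|_{L_1(\Sigma)}\le C\delta^{m-k}E,\qquad k\le m.
\end{equation}
Choose a smooth $\chi(x_d)$ with $\chi=0$ for $x_d\le\delta$, $\chi=1$ for $x_d\ge2\delta$, and $|D^j\chi|\le C\delta^{-j}$. For $\varphi\in C_0^\infty(\cC)$, test the shifted system with $\chi\varphi$. We find that the distribution $\ell=\cP(\chi\hat u)-h$ is given by
\begin{align*}
\ell(\varphi)={}&\sum_{|\alpha|=|\beta|=m}\int_\cC\big[\bar A^{\alpha\beta}D^\beta(\chi\hat u)\cdot D^\alpha\varphi-\bar A^{\alpha\beta}D^\beta\hat u\cdot D^\alpha(\chi\varphi)\big]\\
&+\int_\cC(\chi-1)h\cdot\varphi+\sum_{|\alpha|\le m}(-1)^{|\alpha|}\int_\cC\hat G_\alpha\cdot D^\alpha(\chi\varphi).
\end{align*}
This formula defines a bounded functional on $L_2((-4^{-m},0);H_0^m(O))$. Suppose $\varphi$ is in this space and $D^m\varphi$ is bounded. Extending $\varphi$ by zero and integrating in $x_d$, we get
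\[
|D^k\varphi|+|D^k(\chi\varphi)|\le Cx_d^{m-k}\|D^m\varphi\|_{L_\infty},\qquad k\le m.
\]
The expression in square brackets vanishes outside $\Sigma$. Hence \eqref{strip} yields
\begin{equation}\label{ell}
|\ell(\varphi)|\le CE\|D^m\varphi\|_{L_\infty}.
\end{equation}

By \eqref{LH} and Plancherel's theorem, the spatial part of $\cP$ is coercive on $H^m_0(O)$. So $\cP w=\ell$ has an energy solution in $\cC$ with zero data. Given a bounded function $b$, let $\varphi$ solve the adjoint problem with right-hand side $b$. By \eqref{ell} and Lemma \ref{model}(i),
\[
\Big|\int_\cC w\cdot b\Big|=|\ell(\varphi)|\le CE\|b\|_{L_\infty}.
\]
Thus $\|w\|_{L_1(\cC)}\le CE$, and $v=\chi\hat u-w$ is a solution of $\cP v=h$ in $Q_{1/2}^+$. By the Poincar\'e inequality and \eqref{strip},
\[
\|u-\chi\hat u\|_{L_1(Q_{1/2})}\le\delta\|Du\|_{L_1(Q_1)}+C\|\hat u\|_{L_1(\Sigma)}\le CE .
\]
This proves the boundary case. In the interior case take $\hat u=u$ and $\chi=1$.
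\end{proof}

\section{Estimates for divergence type systems}
The goal of this section is the following a priori estimate.

\begin{proposition}\label{apriori}
Under the hypotheses of Theorem \ref{thm3}, suppose that the $f_\alpha$ are bounded for $t<T$ and that $u$ is a solution with zero data with $D^ku\in L_\infty$ for $k\le m$. Then \eqref{main} holds. Only the radii $r\le1/2$ in the hypotheses are used, and $C$ depends on $\omega$ only through $c_0$ and a majorant of $I$ that tends to $0$ at $0$.
\end{proposition}

Fix $\tau\le T$. In this section all points have time coordinate at most $\tau$, and
\[
M=\sum_{k\le m}\|D^ku\|_{L_\infty(\{t<\tau\})},\qquad M_0=M_0(\tau)=\|u\|_{L_\infty(\{t<\tau\})}.
\]
Define
\begin{align*}
\Phi(X,r)&=\min_{P\in\Pi_m}r^{-m-N}\int_{Q_r(X)\cap\cD}|u-P|,&&X\in\overline\cD,\\
\Psi(X,r)&=\min_{q\in\bR^n}r^{-m-N}\int_{Q_r(X)}\big|u-q\,(\nu_{X,r}\cdot(y-x))_+^m\big|,&&X\in\partial\cD .
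\end{align*}

\subsection{Interior and boundary decay}
\begin{lemma}\label{decay}
There is $\theta\in(0,1/4)$ such that for $r\le r_*$,
\begin{align}
\Psi(X,\theta r)&\le\theta^\gamma\Psi(X,r)+C(M+F)\omega(r)&&\text{if }X\in\partial\cD,\label{dpsi}\\
\Phi(X,\theta r)&\le\theta^\gamma\Phi(X,r)+C(M+F)\omega(r)&&\text{if }r\le\rho(X).\label{dphi}
\end{align}
\end{lemma}

\begin{proof}
Let $X\in\partial\cD$. We may assume that $X=0$ and $\nu_{X,r}=e_d$. Let $\bar A^{\alpha\beta}(t)$ and $\bar f_\alpha(t)$ be the averages over $B_{r/4}(re_d/2)$. Averaging preserves \eqref{LH}. Up to a constant factor, these averages may be used as the function $c$ in \eqref{HA} and \eqref{Hf}. In $Q_r\cap\cD$ we have $\cP u=\sum D^\alpha G_\alpha$, where for $|\alpha|=m$,
\begin{align*}
G_\alpha=f_\alpha-\bar f_\alpha&-(-1)^m\sum_{|\beta|\le m}(A^{\alpha\beta}-\bar A^{\alpha\beta})D^\beta u\\
&-(-1)^m\sum_{|\beta|<m}\bar A^{\alpha\beta}\big(D^\beta u-D^\beta u(t,0)\big),
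\end{align*}
and $G_\alpha=f_\alpha-(-1)^m\sum_\beta A^{\alpha\beta}D^\beta u$ for $|\alpha|<m$. Since $r\le\omega(r)$, the hypotheses give
\begin{equation}\label{G}
r^{-N}\int_{Q_r\cap\cD}\min(r,\rho)^{m-|\alpha|}|G_\alpha|\le C(M+F)\omega(r),\qquad|\alpha|\le m.
\end{equation}

Apply Lemma \ref{comp} to $u_r=r^{-m}u(r^{2m}t,rx)$ with $\delta=\omega(r)$, $p=\infty$, and $h=0$. The scaling multiplies $G_\alpha$ by $r^{m-|\alpha|}$. By \eqref{flat}, $x_d-r\delta\le4\min(r,\rho)$ in $Q_{3r/4}$. So \eqref{G} gives $E\le C(M+F)\omega(r)$.

Let $v$ be the function from Lemma \ref{comp}, let $q$ attain $\Psi(0,r)$, and put $\gamma'=(1+\gamma)/2$. The function $v-qx_d^m$ is a solution of the homogeneous system in $Q_{1/2}^+$. By Lemma \ref{model}(ii) there is $q'\in\bR^n$ with
\[
|v(Y)-q'y_d^m|\le C(\Psi(0,r)+E)|Y|^{m+\gamma'}\quad\text{in }Q_{1/4}^+ .
\]
Consequently, for $\theta<1/4$,
\begin{equation}\label{onestep}
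\theta^{-m-N}\int_{Q_\theta}|u_r-q'(x_d)_+^m|\le C_1\theta^{\gamma'}\Psi(0,r)+C\theta^{-m-N}E .
\end{equation}
Fix $\theta$ with $C_1\theta^{\gamma'}\le\theta^\gamma$. Lemma \ref{geom}(i) gives $|u_r|\le CM$ in $Q_1$, so $|q'|\le C\|v\|_{L_1}\le C(M+F)$. By Lemma \ref{geom}(iv), replacing $e_d$ by $\nu_{0,\theta r}$ changes the left-hand side of \eqref{onestep} by at most $C(M+F)\omega(r)$. This proves \eqref{dpsi}.

If $r\le\rho(X)$, then \eqref{G} still holds and $\rho\ge r/4$ in $Q_{3r/4}(X)$. We use the interior cases of the two lemmas, with an element of $\Pi_m$ in place of $qx_d^m$, and get \eqref{dphi}.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Let $R\le r_*/4$, to be chosen later. Until then, constants do not depend on $R$. For $r\le R$ set
\[
\Lambda(r)=\Big(\frac rR\Big)^\gamma\frac{M_0}{R^m}+(M+F)\,r^\gamma\int_r^{2R}\frac{\omega(s)}{s^{1+\gamma}}\,ds,\qquad\Lambda^*(r)=\int_0^r\frac{\Lambda(s)}s\,ds .
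\]
The function $r^{-\gamma}\Lambda(r)$ is nonincreasing, and $\Lambda$ has comparable values at comparable radii. Also $(M+F)\omega\le C\Lambda\le C\Lambda^*$. By Fubini's theorem,
\begin{equation}\label{Lstar}
\Lambda^*(r)\le C(r/R)^\gamma R^{-m}M_0+C(M+F)\min\{\omega^*(r),I(2R)\}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{camp}
\Phi(X,r)\le C\Lambda(r)\quad\text{for all }X\in\overline\cD,\ r\le R .
\end{equation}
For $r\ge R/3$, take $P=0$.

Next let $\rho(X)\le r<R/3$, and take $\hat X$ from Lemma \ref{geom}(iii). Then $Q_r(X)\subset Q_{3r}(\hat X)$. By \eqref{dpsi} and \eqref{iter}, $\Psi(\hat X,3r)\le C\Lambda(r)$. The minimizing vector $q$ satisfies $|q|\le CM$, because $|u|\le CMr^m$ in $Q_{3r}(\hat X)$. On $Q_{3r}(\hat X)\cap\cD$, the polynomial $q(\nu\cdot(y-\hat x))^m$ differs from $q(\nu\cdot(y-\hat x))_+^m$ by at most $CMr^m\omega(r)$. So \eqref{camp} holds in this case.

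Finally let $r<s:=\min(\rho(X),R)$. We already know that $\Phi(X,s)\le C\Lambda(s)$, and $\Phi(X,\cdot)\le C\Phi(X,s)$ on $(\theta s,s]$. Now \eqref{dphi} and \eqref{iter} give \eqref{camp}.

\emph{Step 2.} By Lemma \ref{geom}(ii), every $P\in\Pi_m$ satisfies
\begin{equation}\label{poly}
r^{|\beta|}\sup_{B_{4r}(x)}|D^\beta P|\le Cr^{-N}\int_{Q_r(X)\cap\cD}|P| .
\end{equation}
Let $P_{X,r}$ attain $\Phi(X,r)$. By \eqref{camp} and \eqref{poly},
\[
|D^\beta(P_{X,r}-P_{X,r'})(x)|\le Cr^{m-|\beta|}\Lambda(r),\qquad r/2\le r'\le r .
\]
Summing over dyadic radii, we see that $P_{X,r}$ converges to some $P_X\in\Pi_m$ as $r\to0$, and
\begin{equation}\label{PX}
r^{|\beta|}|D^\beta(P_{X,r}-P_X)(x)|+r^{-N}\int_{Q_r(X)\cap\cD}|u-P_X|\le Cr^m\Lambda^*(r).
\end{equation}
For $X\in\cD$, integrate $D^\beta(u-P_X)$ against a mollifier supported in $Q_r(X)$, integrate by parts, and let $r\to0$. This shows that $D^\beta u(X)=D^\beta P_X(x)$ at Lebesgue points.

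If $X,Y\in\overline\cD$, $s\le t$, and $r=|X-Y|\le R/2$, then $Q_r(Y)\subset Q_{2r}(X)$. So \eqref{poly} and \eqref{PX} give
\begin{equation}\label{XY}
|D^\beta(P_X-P_Y)|\le Cr^{m-|\beta|}\Lambda^*(r)\quad\text{in }B_{4r}(y).
\end{equation}
Hence the derivatives $D^\beta u$ are continuous in $\cD\cap\{t<\tau\}$, and $P_X=T_Xu$.

By \eqref{poly}, $|D^\beta P_{X,R}(x)|\le CR^{-|\beta|}M_0$. The derivatives of $u$ vanish almost everywhere outside $\cD$. Therefore \eqref{PX} and \eqref{Lstar} with $r=R$ yield
\[
M\le CR^{-m}M_0+C_2(M+F)I(2R).
\]
Choose $R$ so that $C_2I(2R)\le1/2$. Then $M\le C(M_0+F)$. Since $\omega^*(r)\ge r^\gamma$, we conclude from \eqref{XY} and \eqref{Lstar} that
\begin{equation}\label{almost}
\|u\|_{C^m_{\omega^*}(\cD\cap\{t<\tau\})}\le C(M_0(\tau)+F).
\end{equation}

\emph{Step 3.} Let $X\in\cD$, $r\le R/2$, and $Y=(t-r^{2m},x)$. If $Y\in\cD$, then \eqref{almost} gives $|u(X)-u(Y)|\le Cr^m(M_0+F)$. If $Y\notin\cD$, then $\rho(X)\le r$, and $|u(X)|\le CMr^m$ by Lemma \ref{geom}(i). Thus
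\[
M_0(\tau)\le M_0(\tau-r^{2m})+C_3r^m(M_0(\tau)+F),
\]
with $C_3$ independent of $\tau$ and $r$. Fix $r$ with $C_3r^m\le1/2$. Since $M_0$ vanishes for $\tau\le0$, finitely many steps give $M_0(T)\le CF$. Together with \eqref{almost}, this proves the proposition. \qed

\section{Proofs of Theorems \ref{thm3} and \ref{thm1}}
We first approximate the domain and the data. A superscript $\ep$ on a function denotes convolution with a nonnegative, parabolically scaled mollifier which is supported in $\cB_\ep(0)$ and even in $x$.

\begin{lemma}\label{approx}
Assume the hypotheses of Theorem \ref{thm3}. For small $\ep$ there is an open set $\cD^\ep$ with
\[
\{\rho>7\ep\}\subset\cD^\ep\subset\{\rho>3\ep\},
\]
which has a smooth defining function whose spatial gradient does not vanish on $\partial\cD^\ep$. For $r\le1/2$, this set and the mollified coefficients and data satisfy \eqref{flat} and \eqref{HA}--\eqref{Hlow} with the modulus
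\[
\omega_\ep(r)=C\omega(r)\quad(r\ge\ep),\qquad\omega_\ep(r)=C\omega(\ep)\,r/\ep\quad(r<\ep),
\]
where $C$ does not depend on $\ep$.
\end{lemma}

\begin{proof}
Let $\sigma=\rho-\dist(\cdot,\cD)$ and $\cD^\ep=\{\sigma^\ep>5\ep\}$. The inclusions follow from $|\sigma^\ep-\sigma|\le2\ep$. If $Z\in\partial\cD$ has spatial coordinate $z$ and $\varrho\le r_*$, then \eqref{flat} implies
\begin{equation}\label{sd}
|\sigma(Y)-\nu_{Z,\varrho}\cdot(y-z)|\le2\varrho\,\omega(\varrho)\quad\text{in }\cB_{\varrho/4}(Z).
\end{equation}
Let $X\in\partial\cD^\ep$ and choose $Z\in\partial\cD$ with $|X-Z|\le7\ep$. For $\ep\le r\le r_*/36$, use \eqref{sd} with $\varrho=36r$. Mollification preserves affine functions of $y$, and $\sigma^\ep(X)=5\ep$. Hence
\[
|\sigma^\ep(Y)-5\ep-\nu_{Z,36r}\cdot(y-x)|\le Cr\omega(r)\quad\text{in }\cB_r(X),
\]
which is the required flatness. For $r>r_*/36$ there is nothing to prove once $C$ is so large that $\omega_\ep(r)\ge1$.

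Next use \eqref{sd} with $\varrho=36\ep$ and differentiate the mollifier. In $\cB_\ep(X)$ this gives
\[
|D\sigma^\ep-\nu_{Z,36\ep}|+\ep|D^2\sigma^\ep|+\ep^{2m-1}|\sigma_t^\ep|\le C\omega(\ep).
\]
Thus $|D\sigma^\ep(X)|\ge1/2$ for small $\ep$, and Taylor's formula gives the flatness for $r<\ep$.

Let $f$ be one of the functions in \eqref{Hf}. For $r\ge\ep$, Fubini's theorem bounds the mean oscillation of $f^\ep$ on $\cB_r(X)\cap\cD^\ep$ by $C\osc(f;X,2r)$. For $r<\ep$ we use $|Df^\ep(Y)|\le C\ep^{-1}\osc(f;Y,\ep)$, valid when $\rho(Y)>\ep$. The coefficients are treated in the same way.

If $Y\in\cD^\ep$ and $|Y-Y'|<\ep$, the distance from $Y$ to $\partial\cD^\ep$ is at most $\rho(Y)\le2\rho(Y')$. So Fubini's theorem also gives \eqref{Hlow} for $r\ge\ep$. For $r<\ep$ it follows from the bound $|f_\alpha^\ep|\le CF\ep^{|\alpha|-m}\omega(\ep)$ in $\cD^\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
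\emph{Existence.} The vector field $\partial_t-\sigma_t^\ep|D\sigma^\ep|^{-2}D\sigma^\ep\cdot D$ is tangent to $\partial\cD^\ep$. After its spatial part is cut off away from the boundary, its flow maps a smooth cylinder onto $\cD^\ep\cap\{-1\le t\le T\}$ and preserves time. In these coordinates the mollified system has smooth coefficients and satisfies \eqref{LH} with some constant. Its right-hand side is smooth and vanishes for $t<-\ep^{2m}$. By the classical theory \cite{So65}, it has a solution $u_\ep$ with zero Dirichlet data which is smooth up to the boundary and vanishes for $t<-\ep^{2m}$. Extend $u_\ep$ by zero.

We have $\omega^*(r)=\int_0^1\min\{1,(r/s)^\gamma\}\,\omega(s)\,ds/s$, and since $\gamma<1$,
\[
\frac{\omega(\ep)}\ep\int_0^\ep\min\{1,(r/s)^\gamma\}\,ds\le C\omega(\ep)\min\{1,(r/\ep)^\gamma\}\le C\omega^*(r).
\]
So $\omega_\ep^*\le C\omega^*$. In particular $C\omega^*$ majorizes the Dini integral of every $\omega_\ep$. Proposition \ref{apriori}, with initial time $-1$, therefore bounds $u_\ep$ in $C^m_{\omega^*}(\cD^\ep\cap\{t<T\})$ by $CF$, uniformly in $\ep$. Along a subsequence, $D^ku_\ep$, $k\le m$, converge locally uniformly in $\cD\cap\{t<T\}$ and weakly-$*$ in $L_\infty((-\infty,T)\times\bR^d)$. The limit is a solution with zero data and satisfies \eqref{main}.

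\emph{Uniqueness.} We argue by duality, in the spirit of Brezis \cite{Br08}. Let $u$ be a solution with zero data and $f_\alpha=0$, and let $b\in C_0^\infty(\cD_T)$. Our hypotheses are invariant under reversing time and taking adjoints. So the adjoint system with right-hand side $b$ has a solution $\varphi$ for $t>-1$ which vanishes outside $\cD$ and near $t=T$, with $D^k\varphi$ bounded for $k\le m$.

By mollifying the indicator of $\{\rho>2\ep\}$ we obtain a smooth function $\chi$ with
\begin{equation}\label{cut}
\chi=0\text{ if }\rho<\ep,\quad\chi=1\text{ if }\rho>3\ep,\quad|D^j\chi|\le C\ep^{-j},\quad|\chi_t|\le C\ep^{-2m}.
\end{equation}
Test the system for $\varphi$ with $\chi u$ and the system for $u$ with $\chi\varphi$. This is justified by mollification, since $\chi\,u\cdot\varphi$ has compact support in $\cD\cap\{-1<t<T\}$. We get
\begin{align*}
\int\chi u\cdot b=\int\chi_t\,u\cdot\varphi+\sum_{\alpha,\beta}(-1)^{m+|\alpha|}\int\big[&A^{\alpha\beta}D^\beta(\chi u)\cdot D^\alpha\varphi\\
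&-A^{\alpha\beta}D^\beta u\cdot D^\alpha(\chi\varphi)\big].
\end{align*}
The terms with no derivative on $\chi$ cancel. Cover $\{0<\rho\le3\ep\}$ by balls of radius $4\ep$, centered on $\partial\cD$, with bounded overlap. In each ball apply Lemma \ref{geom}(i) to $u$ with $p=1$ and to $\varphi$ with $p=\infty$. The right-hand side is then bounded by
\[
C\|D^m\varphi\|_{L_\infty}\int_{\cD_T\cap\{\rho<4\ep\}}|D^mu|,
\]
which tends to zero with $\ep$. Hence $\int u\cdot b=0$ for all $b$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We regularize $g$ by Whitney's construction \cite[Chap.~VI]{St70} in the parabolic metric. Write $\|g\|$ for its $C^{m+a}$ norm. On $\cD\cap\{t>0\}$ let $\kappa=\min(1,\rho,t^{1/2m})$. Take a partition of unity $\zeta_i$ subordinate to balls $\cB_{\kappa(X_i)/2}(X_i)$ with bounded overlap, such that $|\partial_t^jD^k\zeta_i|\le C\kappa^{-2mj-k}$. Put $\tilde g=\sum_i\zeta_iT_{X_i}g$.

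If $X\in\operatorname{supp}\zeta_i$, then $|D^k(T_{X_i}g-T_Xg)(x)|\le C\|g\|\kappa(X)^{m+a-k}$ for every $k$. For fixed $X$, differentiate the identity $\tilde g-T_Xg=\sum\zeta_i(T_{X_i}g-T_Xg)$ and evaluate at $X$. For $k\le m$ this gives
\[
|D^k(\tilde g-g)|\le C\|g\|\kappa^{m+a-k},
\]
\[
|D^{m+1}\tilde g|\le C\|g\|\kappa^{a-1},\qquad|\partial_tD^k\tilde g|\le C\|g\|\kappa^{a-m-k}.
\]
So $\tilde g$ has the same boundary and initial values as $g$. Moreover $\|\tilde g\|_{C^{m+a}(\cD_T)}\le C\|g\|$. Indeed, for $|X-Y|\ge\kappa(X)/2$ use the first bound, and otherwise use Taylor's formula and the other two.

The function $u-\tilde g$ has to solve \eqref{div} with data
\[
f_\alpha-(-1)^m\sum_\beta A^{\alpha\beta}D^\beta\tilde g-1_{\{\alpha=0\}}\,\tilde g_t ,
\]
which we extend by zero outside $0<t<T$. These satisfy \eqref{Hf} and \eqref{Hlow} with $\omega(r)=Cr^a$ and with $F+\|g\|$ in place of $F$. For \eqref{Hlow}, this follows from
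\[
\min(r,\rho)^k\rho^{a-k}\le r^a\quad(k\ge1),\qquad r^{m-N}\int_{\cB_r(X)}|s|^{\frac{a-m}{2m}}\,dy\,ds\le Cr^a .
\]
If $\gamma>a$, then $\omega^*(r)\le Cr^a$. So Theorem \ref{thm3} gives a solution and the estimate. The boundary conditions hold by Lemma \ref{geom}(i). The difference of two solutions in $C^{m+a}(\cD_T)$, extended by zero, is a solution with zero data of the homogeneous system, and hence vanishes.
\end{proof}

\begin{remark}\label{rem}
Theorem \ref{thm3} fails for every $m$ if the flatness of the domain is not Dini. Let $d=2$, $z=x_1+ix_2$, $l=\log(1/|z|)$, and
\[
W(z)=z\log\log(i/z)\quad\text{for small $z$ with }|\arg(z/i)|<3\pi/4 .
\]
Let $\Omega$ be bounded, smooth away from $0$, and equal to $\{\operatorname{Im}W>0\}$ near $0$. Both $\arg W'$ and $zW''/W'$ are $O(1/(l\log l))$. So $\Omega$ is a $C^1$ domain and satisfies \eqref{flat} for small $r$ with $\omega(r)=C/(\log\frac1r\,\log\log\frac1r)$.

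Let $w=(\operatorname{Im}W)^m$. Since $\Delta=4\partial_z\partial_{\bar z}$, the function $\Delta^mw$ is a linear combination of the products $(W^k)^{(m)}\overline{(W^{m-k})^{(m)}}$ with $0<k<m$. In each factor at least one derivative falls on the logarithms. Hence $|\Delta^mw|\le C|z|^{-m}l^{-3/2}$. Take a cutoff function $\zeta(x)$ equal to $1$ near $0$. Then $u=t_+\zeta w$ is a solution with zero data of $u_t+(-\Delta)^mu=f_0$. As $\rho\le|z|$, the function $f_01_{\{t<T\}}$ satisfies \eqref{Hlow} with the Dini modulus $C(\log\frac er)^{-3/2}$. However, $D_2^mw\sim m!\,(\log l)^m$ is unbounded on the positive $x_2$-axis.
\end{remark}

\section{Proof of Theorem \ref{thm2}}
Part (ii) follows from (i). Indeed, the change of variable $x_d\mapsto\ep x_d$ multiplies the Lipschitz constant by $\ep$ and transforms $(\Delta_{x'}+\ep^{-2}D_d^2)^m$ into $\Delta^m$.

To prove (i), we construct a solution with $D^mu(X_0)\ne0$. Write $\delta=\delta_0\le1/64$. Constants will not depend on $\delta$. We move $X_0$ to the origin and dilate by a large factor. We may then assume that the time interval contains $[-4^m,4^m]$ and that the graph representation holds in $\cB_2=\cB_2(0)$. We may also assume that the lower-order coefficients and the seminorms in \eqref{holder} are at most $\delta$. Let $\cP$ have the coefficients $\bar A^{\alpha\beta}(t)=A^{\alpha\beta}(t,e_d)$.

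The usual energy inequalities are valid for solutions $u\in C^{m+a}$ with zero boundary values. Indeed, $|D^ku|\le C(u)\rho^{m-k}$ locally in time. So if we insert the function \eqref{cut} in the test function, the extra terms are bounded by a multiple of the measure of $\{0<\rho\le 3\ep\}$ in the time interval, which tends to zero. G\aa rding's inequality holds with uniform constants by \eqref{LH} and \eqref{holder}. We extend $u$ by zero outside $\cD$.

\emph{Step 1.} Let $V=\zeta x_d^me$, where $e\in\bR^n$ is a unit vector and $\zeta\in C_0^\infty(\cB_2)$ equals $1$ in $\cB_1$. The function $f_0=\cP V$ is bounded and vanishes in $\cB_1$. Let $u\in C^{m+a}$ be the corresponding solution. Choose $\chi(x_d)$ with $\chi=0$ for $x_d\le2\delta$, $\chi=1$ for $x_d\ge3\delta$, and $|D^j\chi|\le C\delta^{-j}$. Then $\chi V\in C_0^\infty(\cD)$, and $\partial_t(\chi V)$ and $D^k(\chi V)$, $k\le m$, are bounded by $C$. With $\mathcal M=\partial_t+(-1)^m\cL$ we have
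\[
\mathcal M(u-\chi V)=\cP((1-\chi)V)+(\cP-\mathcal M)(\chi V)\quad\text{in }\cD .
\]
In $\cD$, the function $(1-\chi)V$ is supported in $\{|x_d|\le3\delta\}$. The coefficients of $\cP-\mathcal M$ are at most $3\delta$ in $\cB_2\cap\cD$. So the right-hand side has the form $\sum_{|\alpha|\le m}D^\alpha G_\alpha$, with $G_\alpha$ supported in $\cB_2$ and $\|G_\alpha\|_{L_2(\cD)}\le C\delta^{1/2}$. The energy inequality gives
\begin{equation}\label{close}
\|u-(x_d)_+^me\|_{L_1(Q_1)}\le C\delta^{1/2}.
\end{equation}

\emph{Step 2.} Suppose that $D^mu(0)=0$. Since $u\in C^{m+a}$, we then have
\[
S:=\sup_{0<r\le1}r^{-m-a-N}\int_{Q_r}|u|<\infty .
\]
For $r\le1/2$, the function $u_r=r^{-m}u(r^{2m}t,rx)$ solves a homogeneous system in the part of $Q_2$ inside the rescaled domain. It satisfies the Caccioppoli inequality
\[
\sup_{-s^{2m}<t<0}\|u_r(t,\cdot)\|_{L_2(B_s)}+\|D^mu_r\|_{L_2(Q_s)}\le\frac C{(s'-s)^m}\|u_r\|_{L_2(Q_{s'})}
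\]
for $1\le s<s'\le2$. The left-hand side controls $\|u_r\|_{L_p(Q_s)}$ for some $p>2$. By interpolation and the usual iteration,
\[
\sum_{k\le m}\|D^ku_r\|_{L_2(Q_1)}\le C\|u_r\|_{L_1(Q_2)}\le CSr^a .
\]
Apply Lemma \ref{comp} to $u_r$ with $p=2$ and $h=0$. Here $|G_\alpha|\le C\delta\sum_{k\le m}|D^ku_r|$, so $E\le C\delta^{1/2}Sr^a$.

Define $\Psi(r)=\Psi(0,r)$ as in Section 4, with $\nu=e_d$ at every scale. Let $\gamma\in(a,1)$ be fixed. The proof of \eqref{onestep} gives
\[
\Psi(\theta r)\le\theta^\gamma\Psi(r)+C\delta^{1/2}Sr^a,\qquad r\le1/2 .
\]
By \eqref{close} and \eqref{iter}, $\Psi(r)\le C\delta^{1/2}(1+S)r^a$ for $r\le1$. The minimizing vectors $q_r$ satisfy $|q_r-q_{r/2}|\le C\Psi(r)$ and $|q_r|\le CSr^a\to0$. Summing over dyadic radii, we get $|q_r|\le C\delta^{1/2}(1+S)r^a$. Therefore
\[
S\le\sup_{r\le1}r^{-a}\big(\Psi(r)+C|q_r|\big)\le C\delta^{1/2}(1+S).
\]
For small $\delta$ this gives $\|u\|_{L_1(Q_1)}\le S\le C\delta^{1/2}$, which contradicts \eqref{close}. We fix $\delta_0$ accordingly and conclude that $D^mu(0)\ne0$.

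\emph{Step 3.} Some component $w$ of $D^{m-1}u$ has $Dw(0)\ne0$. Since $w=0$ on $\partial\cD$ and $u\in C^{m+a}$,
\begin{equation}\label{level}
|Dw(X)\cdot(y-x)|\le C(u)|X-Y|^{1+a}\quad\text{for }X,Y\in\partial\cD\text{ near }0 .
\end{equation}
Take $X=0$ and $Y=(0,y',\Gamma(0,y'))$, and let $y'\to0$. This shows that $|D_{x'}w(0)|\le\delta|D_dw(0)|$. So $D_dw$ is bounded away from zero near the origin. Dividing \eqref{level} by $|D_dw(X)|$ and using that $\Gamma$ is Lipschitz, we obtain \eqref{graph} with $D\Gamma=-D_{x'}w/D_dw\in C^{a/2m,a}$. The theorem is proved. \qed

\section{Estimates for non-divergence type systems}
\subsection{Coefficients depending only on time}
We treat the boundary and interior cases together. In the boundary case let $\hat x=(0,x_d)$ and $D'=D_{x'}$. In the interior case let $\hat x=0$ and $D'=D$. Let $\cW$ be the space of integrable functions of $(t,\hat x)$, and set
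\[
\Pi'=\{P\in\Pi_{2m}^+:P(\hat x)\equiv0\},\qquad\|v\|_r=r^{-2m-N}\int_{Q_r^+}|v| .
\]

\begin{lemma}\label{ndlem}
Let $v$ be a solution of $\cP v=h(t)$ in $Q_{1/2}^+$ with $h$ bounded. Let $P\in\Pi'$, $w\in\cW$, $P_0\in\Pi_{2m-1}^+$, and
\[
J=\|v-P-w\|_{1/2},\qquad J'=J+|D^{2m}P|+\|h\|_{L_\infty}.
\]
Then for $\theta\le1/16$,
\begin{align}
\inf_{P'\in\Pi',\,w'\in\cW}\|v-P'-w'\|_\theta&\le C\theta^{1/2}J,\label{nda}\\
\inf_{P_1\in\Pi_{2m-1}^+}\|v-P_1\|_\theta&\le C\theta\|v-P_0\|_{1/2}+C\theta^{-2m}J' .\label{ndb}
\end{align}
The same is true in the interior case.
\end{lemma}

\begin{proof}
Put $z=v-P$. Then $\cP z$ depends only on $t$. Let $\eta$ be a mollifier of radius $1/4$ in the variables on which $D'$ acts. The functions $z-\eta*z$ and $D'\eta*z$ do not change when $z$ is replaced by $z-w$. So their norms in $L_1(Q_{1/4}^+)$ are at most $CJ$. The first of them is a solution of the homogeneous system. Since $D'z=D'(z-\eta*z)+D'\eta*z$, Lemma \ref{model}(ii) gives $\|D'z\|_{L_1(Q_{1/5}^+)}\le CJ$.

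The function $D'z$ is also a solution of the homogeneous system. Apply Lemma \ref{model}(ii) to it with $k=2m-1$ and $\gamma=1/2$, and integrate along the segment from $\hat x$ to $x$. We obtain $P''\in\Pi'$, with coefficients bounded by $CJ$, such that in $Q_{1/8}^+$,
\begin{equation}\label{tang}
|v(t,x)-v(t,\hat x)-P(x)-P''(x)|\le CJ|X|^{2m+1/2},\qquad|D'D^{2m-1}v|\le CJ' .
\end{equation}
(If $d=1$, the boundary case of \eqref{tang} is trivial.) This proves \eqref{nda}.

The part of $P+P''$ of degree $2m$ is bounded by $CJ'|x|^{2m}$. So it suffices to prove \eqref{ndb} with $\hat v:=(v-P_0)(t,\hat x)$ in place of $v$ on the left. In the interior case, the system and \eqref{tang} give $|\hat v_t|\le CJ'$, and we take $P_1=\hat v(0)$.

In the boundary case, all tangential derivatives of $v$ are locally in $W_p^{1,2m}$. So we may restrict the system to $x'=0$. By \eqref{tang},
\[
\hat v_t+(-1)^mB(t)D_d^{2m}\hat v=b,\qquad|b|\le CJ',
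\]
in the one-dimensional cylinder $Q_{1/8}^+$. Here $B=\bar A^{\alpha\alpha}$ with $\alpha=me_d$, and $B$ is invertible by \eqref{LH}. By Lemma \ref{model} we can write $\hat v=v_1+v_2$, where $v_2$ is a solution of the homogeneous one-dimensional system and
\[
|v_1|\le CJ',\qquad|v_2|\le J_2:=C\|v-P_0\|_{1/2}+CJ' .
\]

Suppose for the moment that $B$ and $v_2$ are smooth. On $\{x_d=0\}$ we have
\[
D_d^kD_d^{2m}v_2=(-1)^{m+1}B^{-1}\partial_tD_d^kv_2=0,\qquad k<m .
\]
So $D_d^{2m}v_2$ is again a solution with zero Dirichlet data. Applying Lemma \ref{model}(ii) first to $v_2$ and then to $D_d^{2m}v_2$, we get
\[
|\partial_tv_2|+|D_d^{2m}v_2|\le Cx_d^m\|v_2\|_{L_1(Q_{1/9}^+)}\quad\text{in }Q_{1/16}^+ .
\]
By Lemma \ref{model}(iii), this holds without the smoothness assumption. Let $P_1$ be the Taylor polynomial of $v_2(0,\cdot)$ at $0$ of degree $2m-1$. Then
\[
|v_2-P_1|\le CJ_2(|t|x_d^m+x_d^{3m}).
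\]
Hence $\|\hat v-P_1\|_\theta\le C\theta^mJ_2+C\theta^{-2m}J'$, which gives \eqref{ndb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
We first prove \eqref{nd} for a solution $u\in W_\infty^{1,2m}(\cD_T)$. This also gives uniqueness. Extend $u$ and $f$ by zero for $t<0$, and $u$ by zero for $x\notin\Omega$. Fix $\tau\le T$. With norms taken in $L_\infty((-\infty,\tau)\times\Omega)$, put
\[
M=\sum_{k\le2m}\|D^ku\|,\qquad M'=F+\sum_{k<2m}\|D^ku\|,\qquad M_0(\tau)=\|u\| .
\]

Consider a lateral boundary point with time coordinate at most $\tau$. Move it to the origin and rotate so that $e_d$ is the inner normal. Locally $\Omega=\{x_d>\Gamma(x')\}$. Let $\pi$ be the Taylor polynomial of $\Gamma$ at $0$ of degree $m+1$, and make the change of variable $x_d\mapsto x_d-\pi(x')$. This map is a polynomial with bounded coefficients, so it preserves the form of the system and, up to constants, the hypotheses. In the new coordinates the boundary in $B_r$ lies in $\{|x_d|< Cr^{m+1}\omega(r)\}$.

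Move the lower-order terms to the right-hand side, and call the result $\tilde f$. Then $|\tilde f|\le CM'$, and the mean oscillation of $\tilde f$ at scale $r$ is at most $C(M+F)\omega(r)$. Average the leading coefficients and $\tilde f$ over $B_{r/4}(re_d/2)$. For small $r$ this gives
\[
\cP u=h(t)+G_0,\qquad|h|\le CM',\qquad r^{-N}\int_{Q_r\cap\cD}|G_0|\le C(M+F)\omega(r).
\]
Apply Lemma \ref{comp} to $u_r=r^{-2m}u(r^{2m}t,rx)$ with $p=\infty$ and $\delta=Cr^m\omega(r)$. Since $|D^mu_r|\le Cr^{-m}M$, we get $E\le C(M+F)\omega(r)$. The same bound holds in the interior case, for cylinders contained in $\cD$.

In either case define
\[
\Phi(r)=\inf_{P\in\Pi',\,w\in\cW}\|u-P-w\|_r,\qquad\Psi(r)=\inf_{P_0\in\Pi_{2m-1}^+}\|u-P_0\|_r .
\]
The map $P\mapsto\inf_{w\in\cW}\|P-w\|_1$ is a norm on the finite-dimensional space $\Pi'$. Hence the infimum over $P$ in $\Phi(r)$ is attained at some $P_r$, and by scaling $|D^{2m}P|\le C\inf_w\|P-w\|_r$ for $P\in\Pi'$. Each element of $\Pi_{2m-1}^+$ is the sum of an element of $\cW$ and an element of $\Pi'$ of degree less than $2m$. It follows that
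\begin{equation}\label{coef}
\Phi(r)+|D^{2m}P_r|\le C\Psi(r),\qquad|D^{2m}(P_r-P_{\theta r})|\le C(\theta)\Phi(r).
\end{equation}
By Lemmas \ref{comp} and \ref{ndlem}, for a small fixed $\theta$,
\begin{align*}
\Phi(\theta r)&\le\tfrac12\Phi(r)+C(M+F)\omega(r),\\
\Psi(\theta r)&\le\tfrac12\Psi(r)+C\big(\Phi(r)+|D^{2m}P_r|+M'+(M+F)\omega(r)\big).
\end{align*}
Let $s$ be a small radius for which these hold, and put $r_j=\theta^js$. Summing the first inequality and using \eqref{coef}, we get
\[
\sum_{j\ge0}\Phi(r_j)+\sup_{j\ge0}|D^{2m}P_{r_j}|\le C\Psi(s)+C(M+F)I(s).
\]
The second inequality then gives
\begin{equation}\label{sup}
\sup_{r\le s}\Psi(r)\le C\big(\Psi(s)+M'+(M+F)I(s)\big).
\end{equation}

Let $R$ be small, and let $X\in\cD$, $t<\tau$, be a Lebesgue point of $D^{2m}u$. Testing with a mollifier shows that $|D^{2m}u(X)|\le C\liminf_{r\to0}\Psi(r)$, where $\Psi$ is the interior quantity centered at $X$. If $\rho:=\rho(X)\ge R/2$, we use the interior case of \eqref{sup} with $s=R/2$.

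If $\rho<R/2$, we use the coordinates attached to the nearest boundary point. In these coordinates $X=(0,\rho e_d)$, and $Q_{\rho/2}(X)$ is contained both in the domain and in $Q_{2\rho}^+$. So the interior quantity at radius $\rho/2$ is at most $C$ times the boundary quantity at radius $2\rho$. We apply \eqref{sup} at the boundary point with $s=R$, and then at $X$ with $s=\rho/2$. Returning to the original coordinates adds at most $CM'$.

Combining the two cases, we obtain
\[
M\le CR^{-2m}M_0+CM'+C(M+F)I(R).
\]
By interpolation, $M'\le F+\ep M+C(\ep)M_0$. Taking $R$ and $\ep$ small, we get $M\le C(M_0+F)$. The system then gives $|u_t|\le C(M_0(\tau)+F)$ for $t<\tau$, for every $\tau\le T$. By Gronwall's inequality $M_0(T)\le CF$, and \eqref{nd} follows.

For existence, mollify the defining function and let $\Omega^\ep=\{\sigma^\ep>4\ep\|D\sigma\|_{L_\infty}\}$. For small $\ep$ these sets are smooth, exhaust $\Omega$, and lie at distance at least $3\ep$ from $\partial\Omega$. They satisfy the assumption on $\Omega$ uniformly in $\ep$. Mollify the coefficients and $f$ as in Lemma \ref{approx}. By \cite{So65} the mollified problems have smooth solutions which vanish for $t<-\ep^{2m}$. As in Section 5, the Dini integrals of the moduli $\omega_\ep$ have a common majorant tending to zero, so \eqref{nd} holds uniformly in $\ep$. The zero extensions of these solutions have uniformly bounded spatial derivatives up to order $m$. A weak-$*$ limit therefore satisfies the boundary conditions and is the required solution. \qed

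\begin{remark}\label{rem2}
Suppose that $\Omega$ is a bounded $C^1$ domain in which the conclusion of Theorem \ref{thm4} holds for $L=\Delta^m$. For this operator the function $f_0$ in Section 6 is smooth. So at each boundary point we obtain a solution $u\in W_\infty^{1,2m}\subset C^{m+a}$ with $D^mu\ne0$ there. At a fixed time, some component of $D^{m-1}u$ then belongs to $C^{m,1}(\overline\Omega)$, vanishes on $\partial\Omega$, and has nonzero gradient at that point. By the implicit function theorem, $\Omega$ is of class $C^{m,1}$. Thus in the non-divergence case $C^{m,1}$ is necessary and $C^{m+1,\mathrm{Dini}}$ is sufficient. We do not know the exact condition between the two.
\end{remark}

\end{document}
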